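\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\TV}{d_{\rm TV}}

\begin{document}

\title[Total variation bounds for stochastic polynomials]
{An elementary proof of total variation bounds for stochastic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Kosov--Zhukova bound for the total variation distance
between two polynomials in independent random vectors that satisfy Doeblin's condition.
A partition of unity on the torus reduces the bound to van der Corput's argument
on an interval. Neither the theory of logarithmically concave measures
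nor Malliavin calculus is needed. The proof also improves the exponent in the bound,
which no longer depends on the powers to which the individual variables are raised.
\end{abstract}

\maketitle

\section{Introduction}\label{sect-1}

For random variables $\xi,\zeta$ and an integer $k\ge 0$, put
$$
d_k(\xi,\zeta):=\sup\Bigl\{\E\bigl[\varphi(\xi)-\varphi(\zeta)\bigr]\colon
\varphi\in C_0^\infty(\R),\ \max_{0\le i\le k}\|\varphi^{(i)}\|_\infty\le 1\Bigr\}.
$$
Then $\TV:=d_0$ is the total variation distance, while each $d_k$ with $k\ge1$
metrizes convergence in distribution. We want to bound $\TV$ in terms of $d_k$
for the stochastic polynomials
\begin{equation}\label{form}
Q_{d,k_*}(a,X)=\sum_{|S|\le d}\ \sum_{\mathbf k,\mathbf j}a_S(\mathbf k,\mathbf j)
\prod_{n\in S}\bigl(X_{n,j_n}^{k_n}-\E\bigl[X_{n,j_n}^{k_n}\bigr]\bigr).
\end{equation}
Here $S$ runs over subsets of $\mathbb N$, the inner sum is over
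$\mathbf k=(k_n)\in\{1,\ldots,k_*\}^S$ and $\mathbf j=(j_n)\in\{1,\ldots,N\}^S$,
and all but finitely many coefficients vanish.
The random vectors $X_n=(X_{n,1},\ldots,X_{n,N})$ are independent and satisfy
Doeblin's condition $\mathfrak D(\omega,r,R)$: the law of each of them dominates
a multiple of the Lebesgue measure on a ball (Definition~\ref{D-Doebl}).

The question comes from the invariance principle of Mossel, O'Donnell and
Oleszkiewicz \cite{MOO}, whose total variation versions are due to
Nourdin and Poly \cite{NP15} and to Bally and Caramellino \cite{BC19}.
Both papers split off a regular part from the law of each $X_n$ and develop a
Malliavin-type calculus for it. Kosov and Zhukova \cite{KZ24} obtained a sharper
estimate. To state it, let $|a_S|$ be the Euclidean norm of the array $a_S$, and let
$$
[a_m]:=\Bigl(\sum_{|S|=m}|a_S|^2\Bigr)^{1/2},\qquad
\delta(a_m):=\max_n\sum_{|S|=m,\ S\ni n}|a_S|^2 .
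$$

\begin{theorem}[see Theorems 1.2 and 4.2 in \cite{KZ24}]\label{T-KZ}
Let $k,d,d',N,k_*\in\mathbb N$, $\omega,r,R>0$ and $d_*=\max(d,d')$.
Let $X$ and $Y$ be two sequences of independent random vectors in $\R^N$ satisfying
$\mathfrak D(\omega,r,R)$. Then, for $Q=Q_{d,k_*}(a,X)$ and $Q'=Q_{d',k_*}(b,Y)$,
\begin{multline*}
\TV(Q,Q')\le C\bigl([a_d]^{-\frac1{dk_*}}+[b_{d'}]^{-\frac1{d'k_*}}+1\bigr)
\,d_k(Q,Q')^{\frac1{1+kd_*k_*}}\\
+12d\exp\Bigl(-\frac{c[a_d]^2}{\delta(a_d)}\Bigr)
+12d'\exp\Bigl(-\frac{c[b_{d'}]^2}{\delta(b_{d'})}\Bigr),
\end{multline*}
where $C=C(k,d,d',N,k_*,\omega,r,R)$ and $c=c(d,d',N,k_*,\omega,r)>0$.
\end{theorem}

The proof in \cite{KZ24} takes a variance bound and an iterated Hoeffding inequality
from \cite{BC19}. Its main ingredient is Kosov's theorem \cite{Kos18} on the
dimension-free Nikolskii--Besov smoothness of polynomial images of logarithmically
concave measures. That theorem, like its recent refinements \cite{Kos25}, \cite{KZ26},
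is proved by establishing a dimension-dependent estimate and then removing the dimension
with the localization lemma of convex geometry. The version for product measures in
\cite{Kos25} is deduced from the one for convex bodies, and so it also rests on
localization and on the Carbery--Wright inequality \cite{CW01}.

Our aim is to prove Theorem~\ref{T-KZ} without any of these results.
Apart from calculus and basic probability, we use only the textbook inequalities of
Bonami and McDiarmid. The direct argument gives more.

\begin{theorem}[see Theorem \ref{T-main} below]\label{T-intro}
Theorem~\ref{T-KZ} holds with $2$ in place of the factors $12d$ and $12d'$, and with
an arbitrary number $s\ge1$ in place of $k_*$ in the three exponents.
\end{theorem}

The choice $s=k_*$ gives Theorem~\ref{T-KZ}. The choice $s=1$ raises the power of $d_k$
from $\frac1{1+kd_*k_*}$ to $\frac1{1+kd_*}$.

The idea is to take the regular part of $X_n$ in the form $x_n+V_n+W_n\cos\theta_n$,
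so that $Q$ becomes a trigonometric polynomial in independent uniform angles $\theta_n$.
On a circle $t\mapsto\theta+t\sigma$ with $\sigma_n=\pm1$ it is a
trigonometric polynomial of bounded degree in one variable. At a typical point $\theta$,
its $d$-th derivative is large for a fixed proportion of the directions $\sigma$.
We share the mass of each point equally among these directions.
The resulting weights have bounded variation on every circle, however many variables
there are, and so a one-dimensional estimate finishes the proof.

Several ingredients are borrowed. The splitting goes back to Nummelin \cite{Num78},
and the scheme of splitting, conditioning and smoothing is that of
\cite{NP15}, \cite{BC19}, \cite{KZ24}. Lemma~\ref{L-vdC} repeats the classical proof of
van der Corput's lemma \cite[Chapter~VIII]{Stein}; a sharper estimate of this kind is
\cite[Theorem~1.3]{Kos25}. In a fixed dimension it is standard to use a partition of
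unity to select a direction with a large derivative \cite[Chapter~VIII]{Stein}.
For Gaussian polynomials, Kane \cite{Kane} obtained dimension-free bounds by counting
roots on random circles, and Lovett \cite{Lov} used directional derivatives
to prove anti-concentration. The steps we have not found in the literature are the
dimension-free partition of unity in Theorem~\ref{T-torus} and the use of a derivative
of order $d$ for a polynomial \eqref{form} of degree $dk_*$.
We do not optimize the constants, and we do not recover the theorem of \cite{Kos18}
for general logarithmically concave measures.

Section~\ref{sect-2} states the two inequalities we need.
Section~\ref{sect-3} treats polynomials on the torus, and Section~\ref{sect-4}
completes the proof of the main theorem. Section~\ref{sect-5} is a supplement,
in which the same argument yields the second total variation bound of \cite{KZ24}
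and the bound for Fourier transforms, again with better exponents.

\section{Definitions, notation and two standard inequalities}\label{sect-2}

We write $B_r(x)$ for the Euclidean ball with center $x$ and radius $r$,
${\rm vol}$ for the Lebesgue measure, and $I_A$ for the indicator of a set $A$.
The expectations in \eqref{form} are assumed to exist.
Whenever a norm $[a_m]$ appears with a negative power, we assume that it is nonzero.

\begin{definition}\label{D-Doebl}
A random vector $X$ in $\R^N$ satisfies the condition $\mathfrak D(\omega,r,R)$ if,
for some $x$ with $|x|\le R$, the inequality $P(X\in A)\ge\omega\,{\rm vol}(A)$
holds for all Borel sets $A\subset B_r(x)$.
\end{definition}

\begin{theorem}[Bonami's inequality, see Section 9.1 in \cite{OD}]
If $B$ is a polynomial of degree at most $d$ in independent uniform signs,
then $\E B^4\le 9^d(\E B^2)^2$.
\end{theorem}

By the Paley--Zygmund inequality, such a polynomial satisfies
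\begin{equation}\label{PZ}
P\bigl(B^2\ge\tfrac14\E B^2\bigr)\ge\kappa:=\tfrac9{16}\,9^{-d}.
\end{equation}

\begin{theorem}[McDiarmid's inequality, see \cite{McD}]\label{T-McD}
Let $\Phi$ be a function of finitely many independent random elements. Suppose that
changing the $n$-th of them changes $\Phi$ by at most $\delta_n$. Then
$P(\Phi\le\E\Phi-u)\le\exp\bigl(-2u^2/\sum_n\delta_n^2\bigr)$ for all $u>0$.
\end{theorem}

A trigonometric polynomial of degree at most $D$ on the torus
$\mathbb T^M=(\R/2\pi\mathbb Z)^M$ is a real-valued linear combination of the functions
$e^{i\langle\nu,\theta\rangle}$ with $\nu\in\mathbb Z^M$ and $\sum_n|\nu_n|\le D$.
Its partial derivatives again have degree at most $D$. So do its restrictions to the
circles $t\mapsto\theta+t\sigma$ with $\sigma\in\{-1,1\}^M$.
In one variable, a nonconstant trigonometric polynomial of degree at most $D$ takes
each value at most $2D$ times on $[0,2\pi)$, and all its derivatives are nonconstant.
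We put
$$
\partial_\sigma:=\sum_n\sigma_n\frac{\partial}{\partial\theta_n},\qquad
\partial_S:=\prod_{n\in S}\frac{\partial}{\partial\theta_n},\qquad
\Gamma_d(f):=\sum_{|S|=d}(\partial_Sf)^2 .
$$

\section{The case of trigonometric polynomials}\label{sect-3}

From now on $\varphi$ denotes a function in $C_0^\infty(\R)$ with
$\|\varphi\|_\infty\le1$. We begin in one variable.

\begin{lemma}\label{L-vdC}
Let $d\in\mathbb N$, $h,\eta>0$ and $T\in C^\infty(\R)$. If $T'$ is monotone and
$|T^{(d)}|\ge h\eta^{-d}$ on a bounded interval $J$, then
$$
\Bigl|\int_J\bigl(\varphi(T+h)-\varphi(T)\bigr)\,dt\Bigr|\le(2^{d+2}-4)\eta .
$$
\end{lemma}

\begin{proof}
Let $d=1$. The integrand equals $\Psi'/T'$, where
$\Psi(t)=\int_{T(t)}^{T(t)+h}\varphi(y)\,dy$. We have $|\Psi|\le h$, and $1/T'$ is
monotone, of constant sign and at most $\eta/h$ in absolute value.
Integration by parts gives the bound $3\eta$.

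Let $d\ge2$. The points of $J$ where $|T^{(d-1)}|<h\eta^{-(d-1)}$ form an interval of
length at most $2\eta$, which contributes at most $4\eta$. The rest of $J$ consists of
at most two intervals, and by induction each contributes at most $(2^{d+1}-4)\eta$.
\end{proof}

The next theorem is the main step. Its constant does not depend on $M$.

\begin{theorem}\label{T-torus}
Let $d,D\in\mathbb N$, let $f$ be a trigonometric polynomial of degree at most $D$
on $\mathbb T^M$, and let $\theta$ be uniformly distributed on $\mathbb T^M$.
Then, for all $\lambda>0$ and $h\in\R$,
$$
\TV\bigl(f(\theta),f(\theta)+h\bigr)\le
C(d,D)\Bigl(\frac{|h|}{\lambda}\Bigr)^{1/d}+2P\bigl(\Gamma_d(f)(\theta)<4\lambda^2\bigr).
$$
\end{theorem}

\begin{proof}
The left-hand side is even in $h$, so let $h>0$. Put $\eta=(h/\lambda)^{1/d}$ and
$\Delta=\varphi(f+h)-\varphi(f)$. Let $\E_\sigma$ denote the average over
$\sigma\in\{-1,1\}^M$, and define on $\mathbb T^M$
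$$
A_\sigma:=\{|\partial_\sigma^df|\ge\lambda\},\qquad
q:=\E_\sigma I_{A_\sigma},\qquad w:=\frac1{\max(q,\kappa)} .
$$
At a fixed point of the torus, $\partial_\sigma^df$ is a polynomial of degree at most $d$
in $\sigma$. In its multilinear expansion, the coefficient of $\prod_{n\in S}\sigma_n$
with $|S|=d$ is $d!\,\partial_Sf$. Hence $\E_\sigma(\partial_\sigma^df)^2\ge\Gamma_d(f)$,
and \eqref{PZ} gives $q\ge\kappa$ wherever $\Gamma_d(f)\ge4\lambda^2$.
Thus $qw=1$ on this set, and $0\le qw\le1$ everywhere. Writing
$\Delta=\Delta(1-qw)+\E_\sigma[\Delta wI_{A_\sigma}]$ and using that $\theta+t\sigma$
has the same law as $\theta$, we get
\begin{equation}\label{partition}
|\E\Delta(\theta)|\le2P\bigl(\Gamma_d(f)(\theta)<4\lambda^2\bigr)
+\frac1{2\pi}\,\E_\sigma\E_\theta
\Bigl|\int_0^{2\pi}(\Delta wI_{A_\sigma})(\theta+t\sigma)\,dt\Bigr| .
\end{equation}

It remains to bound the integral by $C(d,D)\eta$ for fixed $\theta$ and $\sigma$.
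We regard all functions as functions of $t$ and put $T(t)=f(\theta+t\sigma)$,
so that $A_\sigma$ becomes $\{|T^{(d)}|\ge\lambda\}$.
If $T$ is constant, the integral is zero. Otherwise we cut $(0,2\pi)$ at the points
where $T''=0$ or $|T^{(d)}|=\lambda$. Up to finitely many points, $A_\sigma$ is then a
disjoint union of at most $6D+1$ intervals $J$, on each of which $T'$ is monotone and
$|T^{(d)}|\ge\lambda=h\eta^{-d}$.

For every $\tau\in\{-1,1\}^M$, the function $t\mapsto(\partial_\tau^df)(\theta+t\sigma)$
has degree at most $D$, so $I_{A_\tau}$ is a step function of $t$ with at most $4D$ jumps
(we disregard values at isolated points). Therefore the average $q$ of these indicators
is a step function of variation at most $4D$. It follows that $w$ has variation at
most $4D\kappa^{-2}$, and clearly $0<w\le\kappa^{-1}$.
Summation by parts and Lemma~\ref{L-vdC}, applied to the subintervals $J'$ of $J$, give
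$$
\Bigl|\int_J\Delta w\,dt\Bigr|\le(\kappa^{-1}+4D\kappa^{-2})
\sup_{J'\subset J}\Bigl|\int_{J'}\Delta\,dt\Bigr|
\le(\kappa^{-1}+4D\kappa^{-2})\,2^{d+2}\eta .
$$
Summing over the intervals $J$ completes the proof.
\end{proof}

\section{Bounds for the total variation distance: stochastic polynomials}\label{sect-4}

Let $Q=Q_{d,k_*}(a,X)$, where the $X_n$ are independent and satisfy
$\mathfrak D(\omega,r,R)$ with centers $x_n$.
We first write $Q$ as a trigonometric polynomial.
Take independent $V_n,W_n,\theta_n$, with $V_n$ and $W_n$ uniform on $B_{r/2}(0)$ and
$\theta_n$ uniform on $\mathbb T$. The vector
$$
Z_n:=x_n+V_n+W_n\cos\theta_n
$$
lies in $B_r(x_n)$. Because of the summand $V_n$, it has a density bounded by
$1/{\rm vol}(B_{r/2}(0))$. So the law of $X_n$ dominates $p$ times the law of $Z_n$, where
$p:=\omega\,{\rm vol}(B_{r/2}(0))\le2^{-N}$. Let $U_n$ be distributed according to the
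normalized difference of these two measures. We may then assume that
\begin{equation}\label{split}
X_n=\varepsilon_nZ_n+(1-\varepsilon_n)U_n,
\end{equation}
where $\varepsilon_n\in\{0,1\}$, $P(\varepsilon_n=1)=p$, and all the variables
$\varepsilon_n,U_n,V_n,W_n,\theta_n$ are independent.
For fixed $(\varepsilon,U,V,W)$ we now have $Q=f(\theta)$, where $f$ is a trigonometric
polynomial of degree at most $dk_*$ in finitely many of the angles.

\begin{lemma}\label{L-nondeg}
There is a number $\alpha=\alpha(d,N,k_*,\omega,r,R)>0$ such that
$$
P\bigl(\Gamma_d(f)(\theta)<4\alpha^2[a_d]^2\bigr)\le
\exp\Bigl(-\frac{c_d[a_d]^2}{\delta(a_d)}\Bigr),\qquad c_d:=\frac{p^{2d}}{8d},
$$
where the probability is taken over all the variables $\varepsilon,U,V,W,\theta$.
\end{lemma}

\begin{proof}
Let $|S|=d$. The operator $\partial_S$ annihilates all terms of \eqref{form} except those
indexed by $S$. Hence $\partial_Sf$ depends only on the blocks
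$\Xi_n:=(\varepsilon_n,U_n,V_n,W_n,\theta_n)$ with $n\in S$.
If $\varepsilon_n=1$ for all $n\in S$, it equals
$$
G(a_S,x_S):=\prod_{n\in S}(-\sin\theta_n)\cdot
\sum_{\mathbf k,\mathbf j}a_S(\mathbf k,\mathbf j)
\prod_{n\in S}k_nW_{n,j_n}Z_{n,j_n}^{k_n-1},
$$
where $x_S=(x_n)_{n\in S}$. Different pairs $(\mathbf k,\mathbf j)$ give different
monomials in $(W_n,Z_n)_{n\in S}$, and this random vector has a density.
So $G(u,x)\ne0$ almost surely, for every $u\ne0$ and every $x$.

By compactness, there is $\beta>0$ such that $P(|G(u,x)|\ge\beta)\ge\frac12$ whenever
$|u|=1$ and $\max_n|x_n|\le R$. Indeed, otherwise this compact set contains a sequence
$(u^i,x^i)\to(u,x)$ with $P(|G(u^i,x^i)|<1/i)>\frac12$. With probability at least
$\frac12$ infinitely many of these events occur, and then $G(u,x)=0$ by continuity,
a contradiction. The triples $(V_n,W_n,\theta_n)$ are identically distributed,
so $\beta$ depends only on $d,N,k_*,r,R$.

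Since $G$ is linear in $u$ and independent of $\varepsilon$, the event
$E_S:=\{|\partial_Sf|\ge\beta|a_S|\}$ has probability at least $p^d/2$. Put
$\Phi:=\sum_{|S|=d}|a_S|^2I_{E_S}$. Then
$$
\Gamma_d(f)\ge\beta^2\Phi,\qquad\E\Phi\ge\tfrac12p^d[a_d]^2 .
$$
Changing the block $\Xi_n$ changes $\Phi$ by at most
$\delta_n:=\sum_{|S|=d,\,S\ni n}|a_S|^2$, and
$\sum_n\delta_n^2\le\delta(a_d)\sum_n\delta_n=d\,\delta(a_d)[a_d]^2$.
Theorem~\ref{T-McD} gives
$$
P\bigl(\Phi\le\tfrac14p^d[a_d]^2\bigr)\le
\exp\Bigl(-\frac{p^{2d}[a_d]^2}{8d\,\delta(a_d)}\Bigr),
$$
and the lemma follows with $\alpha=\beta p^{d/2}/4$.
\end{proof}

\begin{corollary}\label{C-shift}
There is a number $C=C(d,N,k_*,\omega,r,R)$ such that, for all $h\in\R$ and $s\ge1$,
$$
\TV(Q,Q+h)\le C\Bigl(\frac{|h|}{[a_d]}\Bigr)^{\frac1{sd}}
+2\exp\Bigl(-\frac{c_d[a_d]^2}{\delta(a_d)}\Bigr).
$$
\end{corollary}

\begin{proof}
For fixed $(\varepsilon,U,V,W)$, we bound $\E_\theta[\varphi(Q)-\varphi(Q+h)]$ by
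Theorem~\ref{T-torus} with $D=dk_*$ and $\lambda=\alpha[a_d]$. Taking the expectation and
applying Lemma~\ref{L-nondeg} proves the case $s=1$. This case implies the others when
$|h|\le[a_d]$. When $|h|>[a_d]$, it is enough to take $C\ge2$, since $\TV\le2$.
\end{proof}

The usual smoothing argument now gives the main result.

\begin{theorem}\label{T-main}
Let $k,d,d',N,k_*\in\mathbb N$, $\omega,r,R>0$ and $d_*=\max(d,d')$.
There are positive numbers $C=C(k,d,d',N,k_*,\omega,r,R)$ and $c=c(d_*,N,\omega,r)$ with
the following property. Let $X$ and $Y$ be two sequences of independent random vectors
in $\R^N$ satisfying $\mathfrak D(\omega,r,R)$, and let $Q=Q_{d,k_*}(a,X)$ and
$Q'=Q_{d',k_*}(b,Y)$. Then, for every $s\ge1$,
\begin{multline*}
\TV(Q,Q')\le C\bigl([a_d]^{-\frac1{sd}}+[b_{d'}]^{-\frac1{sd'}}+1\bigr)
\,d_k(Q,Q')^{\frac1{1+skd_*}}\\
+2\exp\Bigl(-\frac{c[a_d]^2}{\delta(a_d)}\Bigr)
+2\exp\Bigl(-\frac{c[b_{d'}]^2}{\delta(b_{d'})}\Bigr).
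\end{multline*}
\end{theorem}

\begin{proof}
Fix a smooth probability density $\varrho$ supported in $[-1,1]$. For $\eta\in(0,1]$, the
function $\varphi_\eta(y):=\int\varphi(y+\eta z)\varrho(z)\,dz$ belongs to
$C_0^\infty(\R)$, and
$\|\varphi_\eta^{(i)}\|_\infty\le\eta^{-i}\|\varrho^{(i)}\|_{L^1}\le C_k\eta^{-k}$
for $0\le i\le k$. Writing $\varphi=\varphi_\eta+(\varphi-\varphi_\eta)$, we obtain
\begin{multline}\label{smooth}
\TV(Q,Q')\le C_k\eta^{-k}d_k(Q,Q')\\
+\sup_{|h|\le\eta}\TV(Q,Q+h)+\sup_{|h|\le\eta}\TV(Q',Q'+h).
\end{multline}
By Corollary~\ref{C-shift}, the two suprema add up to at most
$$
C\bigl([a_d]^{-\frac1{sd}}+[b_{d'}]^{-\frac1{sd'}}\bigr)\eta^{\frac1{sd_*}}
$$
plus the two exponential terms of the theorem, with $c=c_{d_*}=\min(c_d,c_{d'})$.
It remains to take $\eta=\bigl(\frac12d_k(Q,Q')\bigr)^{\frac{sd_*}{1+skd_*}}\le1$,
or to let $\eta\to0$ if $d_k(Q,Q')=0$.
\end{proof}

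\section{Bounds for perturbed polynomials and for Fourier transforms}\label{sect-5}

Theorem 4.3 of \cite{KZ24} concerns polynomials whose terms of order greater than some
$l$ are small. Its proof there needs a further result on logarithmically concave
measures. In our argument it suffices to let the shift vary.

\begin{lemma}\label{L-pert}
In the setting of Theorem~\ref{T-torus}, let $g$ be another trigonometric polynomial of
degree at most $D$. Then
$$
\TV\bigl(f(\theta),f(\theta)+g(\theta)\bigr)\le
C(d,D)\Bigl(\frac{\E|g(\theta)|}{\lambda}\Bigr)^{1/d}
+2P\bigl(\Gamma_d(f)(\theta)<4\lambda^2\bigr).
$$
\end{lemma}

\begin{proof}
Let $H$ be a smooth function with $|H|,|H'|\le h$. For $J\subset[0,2\pi]$,
Lemma~\ref{L-vdC} holds for the integrand $\varphi(T+H)-\varphi(T)$ with the constant
$2^{d+3}-4$. Indeed, for $d=1$ and $\Psi=\int_T^{T+H}\varphi(y)\,dy$, this integrand
equals $\Psi'/T'-\varphi(T+H)H'/T'$, which gives the bound $3\eta+2\pi\eta\le12\eta$.
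The induction step is unchanged.

Inequality \eqref{partition} holds equally for $\Delta=\varphi(f+g)-\varphi(f)$.
For fixed $\theta$ and $\sigma$, put $H(t)=g(\theta+t\sigma)$ and
$h=\max(\|H\|_\infty,\|H'\|_\infty)$. The rest of the proof of Theorem~\ref{T-torus}
bounds the integral in \eqref{partition} by $C(d,D)(h/\lambda)^{1/d}$.
Each Fourier coefficient of $H$ is bounded by the mean of $|H|$, so
$\E_\theta h\le D(2D+1)\E|g(\theta)|$. Jensen's inequality completes the proof.
\end{proof}

\begin{theorem}\label{T-pert}
In the setting of Theorem~\ref{T-main}, let $1\le l\le d$, $1\le l'\le d'$ and
$l_*=\max(l,l')$. Let $F$ be the sum of the terms of $Q$ with $|S|>l$, and let $F'$ be
the sum of the terms of $Q'$ with $|S|>l'$. Then, for every $s\ge1$,
\begin{align*}
\TV(Q,Q')\le{}&C\bigl([a_l]^{-\frac1{sl}}+[b_{l'}]^{-\frac1{sl'}}+1\bigr)\\
&\times\Bigl(d_k(Q,Q')^{\frac1{1+skl_*}}+(\E|F|)^{\frac1{sl}}+(\E|F'|)^{\frac1{sl'}}\Bigr)\\
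&+4\exp\Bigl(-\frac{c[a_l]^2}{\delta(a_l)}\Bigr)
+4\exp\Bigl(-\frac{c[b_{l'}]^2}{\delta(b_{l'})}\Bigr),
\end{align*}
where $C$ and $c$ depend on the same parameters as in Theorem~\ref{T-main}.
\end{theorem}

\begin{proof}
Use the representation \eqref{split}. For fixed $(\varepsilon,U,V,W)$, apply
Lemma~\ref{L-pert} with $l$ in place of $d$ to $f=Q-F$ and $g=F+h$, taking $D=dk_*$.
As in Corollary~\ref{C-shift}, Lemma~\ref{L-nondeg} for $Q-F=Q_{l,k_*}(a,X)$ and
Jensen's inequality yield
$$
\TV(Q-F,Q+h)\le C\Bigl(\frac{|h|+\E|F|}{[a_l]}\Bigr)^{\frac1{sl}}
+2\exp\Bigl(-\frac{c_l[a_l]^2}{\delta(a_l)}\Bigr).
$$
Adding the same inequality with $h=0$, we see that $\TV(Q,Q+h)$ is at most twice the
right-hand side. Substitute this bound and its analogue for $Q'$ into \eqref{smooth},
and choose $\eta$ as before, with $l_*$ in place of $d_*$.
\end{proof}

Suppose that $\E|X_{n,j}|^{2k_*}\le L^{2k_*}$ for all $n$ and $j$. Terms of \eqref{form}
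with different sets $S$ are orthogonal, so the Cauchy--Schwarz inequality gives
$$
(\E|F|)^2\le\E F^2\le(Nk_*)^d(1+L)^{2dk_*}\sum_{m=l+1}^d[a_m]^2,
$$
and likewise for $F'$. Thus Theorem~\ref{T-pert} with $s=k_*$ contains
\cite[Theorem~4.3]{KZ24}.

Finally, we improve the exponent $\frac1{dk_*}$ in \cite[Theorem~5.5]{KZ24} to $\frac1d$.

\begin{corollary}
In the setting of Corollary~\ref{C-shift}, for every $t\ne0$,
$$
\bigl|\E e^{itQ}\bigr|\le C\bigl(|t|\,[a_d]\bigr)^{-1/d}
+\exp\Bigl(-\frac{c_d[a_d]^2}{\delta(a_d)}\Bigr),
$$
where $C=C(d,N,k_*,\omega,r,R)$.
\end{corollary}

\begin{proof}
For $h=\pi/t$ we have $2|\E e^{itQ}|=|\E e^{itQ}-\E e^{it(Q+h)}|\le\TV(Q,Q+h)$.
Now apply Corollary~\ref{C-shift} with $s=1$.
\end{proof}

\end{document}
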